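\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithmic,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\newtheorem{hyp}[lem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Cmax}{C_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\COM}{\textup{\textsc{Common}}}
\newcommand{\WIN}{\textup{\textsc{Window}}}

\title{Asymptotically Optimal Rounding for Scheduling Tasks\\ with Precedence Constraints on Hybrid Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization for tasks with precedence constraints on $m$ CPUs and $k\le m$ GPUs, where the two processing times of a task are unrelated. The approximability of this problem has been open between a conditional lower bound of $3$ and an upper bound of $3+2\sqrt2\approx5.8284$. We give a deterministic algorithm with ratio $3+12\sqrt{(\ln k)/k}$ for $k\ge2$, which closes the gap as $k$ grows. It extends the speedup-aware rounding recently introduced for malleable tasks: each task receives its own time factor, and the factors come from a proportionally fair distribution of slack over the fractional schedule. For $Q$ processor types with at least $k$ processors each, the ratio is $(Q+1)(1+4\sqrt{(\ln k)/k})$, where the previous bound was $Q(Q+1)$. If preemption is allowed, the ratio is $Q+1+\varepsilon$ on every platform. Under the hypothesis behind the known lower bound, $Q+1$ cannot be improved in either setting. Without preemption and for all $m$ and $k$ we obtain the ratio $\approx4.1462$, and at most $Q+1+\ln(2Q)$ for $Q$ types; we show that our bound is exactly the integrality gap of the standard linear program. Finally, some dependence on $k$ is necessary: under the same hypothesis and the Unique Games Conjecture, the ratio $3.02$ is NP-hard to achieve with a single GPU.
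\end{abstract}

\section{Introduction}\label{sec:intro}
A hybrid platform combines general-purpose processors (CPUs) with accelerators (GPUs). An application is given as a directed acyclic graph (DAG) of tasks. Each task runs on one processor, and the gain from using an accelerator varies arbitrarily from task to task. Given $m$ identical CPUs and $k\le m$ identical GPUs, the goal is a non-preemptive schedule of minimum makespan. The problem is denoted by $(Pm,Pk)\,|\,prec\,|\,\Cmax$; see~\cite{Survey} for a survey. We also treat its extension to $Q$ types of processors.

Once every task has been assigned to a type, list scheduling loses a factor of at most $Q+1$: one for the longest path and one for the load of each type~\cite{Graham66,Jaffe80}. The assignment is a second source of difficulty, because moving tasks to a fast but scarce type shortens the paths and raises the load. When $m$ is much larger than $k$, all known algorithms pay a further constant factor for this choice, whereas the known lower bound of $3$ holds already when the assignment is given~\cite{Fagnon20}. The question is whether the assignment really makes the problem harder to approximate.

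\subsection{Previous work}
\textbf{Hybrid platforms.} Kedad-Sidhoum, Monna and Trystram~\cite{Kedad15} rounded a linear program (LP) at the threshold $1/2$ and obtained the ratio $6$. Amaris et al.~\cite{Amaris17} showed that this analysis is tight and extended the algorithm to $Q$ types, with ratio $Q(Q+1)$. Fagnon et al.~\cite{Fagnon20} sent the tasks that are far from integral to their faster type and obtained
\begin{equation}\label{eq:old}
3+4\sqrt{\frac{1-k/m}{2-k/m}}\le3+2\sqrt2 .
\end{equation}
They also proved that no ratio below $3$ is possible under a hypothesis of Bazzi and Norouzi-Fard~\cite{Bazzi15} (Hypothesis~\ref{hyp:bn} below), unless $\mathrm P=\mathrm{NP}$. The list algorithm HeteroPrio has ratio at most $2+m/k$~\cite{Eyraud20}. We know of no better bounds, so the window $[3,\,3+2\sqrt2]$ has remained open. For the special case of uniformly related processors with $Q$ distinct speeds, Chudak and Shmoys~\cite{Chudak99} proved the ratio $Q+2\sqrt Q+1$, which is again $3+2\sqrt2$ for $Q=2$.

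\textbf{Speedup-aware rounding.} For malleable tasks on identical processors, Chen~\cite{Chen26} proposed to base the rounding on times instead of LP weights: a task takes its slower and cheaper option if and only if that option needs at most $a$ times the fractional processing time. The time factor $a$ then holds by construction, and the analysis reduces to a work bound for a single task. Jansen and Ohnesorge~\cite{Jansen26} found this rule independently and averaged over several values of $a$. Two older ideas are closely related. For related processors, Chudak and Shmoys~\cite{Chudak99} choose the speed class of largest capacity among those that are fast enough. For the discrete time--cost tradeoff problem, Skutella~\cite{Skutella98} rounds with a threshold, which may be random. In all these rules one parameter is common to all tasks.

\subsection{Contributions}
We apply speedup-aware rounding to the choice of a processor type, and we let the time factor depend on the task. A common factor $a$ is paid for twice: it stretches the paths, and the rounded load is added to the makespan on top of that. Yet the time added for the load could itself serve as the stretch. We therefore insert slack into the fractional schedule first, with total length about the total LP load, and round every task against the window that it obtains. If the slack is distributed in a proportionally fair way, the rounded tasks fit into the stretched schedule on average. Table~\ref{tab:summary} lists the results; $k$ always denotes the number of processors of the scarcest type.

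\begin{itemize}
\item \textbf{A ratio that tends to $Q+1$.} For $k\ge2$ there is a deterministic polynomial-time algorithm with ratio $(Q+1)(1+4\sqrt{(\ln k)/k})$ (Theorem~\ref{thm:main}). For CPUs and GPUs this tends to the lower bound $3$ of~\cite{Fagnon20}, uniformly in $m$.
\item \textbf{Preemptive schedules.} If tasks may be interrupted, the ratio is $Q+1+\varepsilon$ for all numbers of processors (Theorem~\ref{thm:pmtn}).
\item \textbf{A bound for every platform.} Let $z_Q>1$ solve $z-\ln z=Q$. The best common time factor gives the ratio $1+z_Q\le Q+1+\ln(2Q)$ without preemption (Theorem~\ref{thm:common}). This is $\approx4.1462$ for $Q=2$ and $\approx5.5052$ for $Q=3$, in place of $\approx5.8284$ and $12$. The integrality gap of the LP is exactly $1+z_Q$ (Proposition~\ref{prop:gap}).
\item \textbf{Hardness.} The lower bound of~\cite{Fagnon20} extends to $Q+1$ for every fixed $Q$ and $k$, with or without preemption (Theorem~\ref{thm:hard}). If the Unique Games Conjecture is assumed in addition, the non-preemptive problem with one GPU is hard to approximate within $3.02$ (Theorem~\ref{thm:onegpu}). Thus the ratio $3$ is the correct limit, but it cannot hold for all $k$.
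\end{itemize}
We do not determine the exact threshold of the non-preemptive problem for a fixed value of $k$.

\begin{table}[t]
\caption{Approximation ratios, where $\eta=\sqrt{(\ln k)/k}$. The hardness bounds assume Hypothesis~\ref{hyp:bn}; the bound $3.02$ also assumes the Unique Games Conjecture.}
\label{tab:summary}
\vspace{2mm}
\centering\small
\begin{tabular}{llll}
\toprule
Setting & Previous ratio & This paper & Hard below\\
\midrule
$Q=2$, $k\ge2$ & $\approx5.8284$~\cite{Fagnon20} & $3+12\eta$ & $3$~\cite{Fagnon20}\\
$Q=2$, all $k$ & $\approx5.8284$~\cite{Fagnon20} & $\approx4.1462$ & $3.02$\\
$Q$ types, $k\ge2$ & $Q(Q+1)$~\cite{Amaris17} & $(Q+1)(1+4\eta)$ & $Q+1$\\
$Q$ types, all $k$ & $Q(Q+1)$~\cite{Amaris17} & $Q+1+\ln(2Q)$ & $Q+1$\\
$Q$ types, all $k$, preemptive & as without preemption & $Q+1+\varepsilon$ & $Q+1$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Organization.} Section~\ref{sec:model} introduces the model and the LP, and Section~\ref{sec:alg} describes two algorithms. Section~\ref{sec:single} proves the bounds for a single task. Section~\ref{sec:common} analyzes the first algorithm, and Sections~\ref{sec:slack} and~\ref{sec:main} analyze the second. Section~\ref{sec:gap} determines the integrality gap, Section~\ref{sec:hard} proves the hardness results, and Section~\ref{sec:concl} concludes.

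\section{Model and Preliminaries}\label{sec:model}

\subsection{The scheduling problem}
There are $n$ tasks and a DAG $G=(V,E)$ on $V=\{1,\dots,n\}$; an arc $(j',j)$ forbids $j$ to start before $j'$ is complete. There are $Q\ge2$ types of processors with $m_1\ge\dots\ge m_Q=k\ge1$ processors, respectively. For $Q=2$ we write $m=m_1$ and call the two types CPUs and GPUs. On a processor of type $i$, task $j$ has the positive rational processing time $p_{ij}$ and the \emph{load}
\[
W_{ij}=p_{ij}/m_i .
\]
We allow $p_{ij}=\infty$, provided that every task has a finite time on some type. A task is \emph{dedicated} to type $i$ if all its other times are infinite. A schedule runs every task without interruption on one processor, respects the arcs, and runs at most one task per processor at a time. Its makespan is $\Cmax$, and $\OPT$ is the smallest makespan.

In a \emph{preemptive} schedule a task may be interrupted and resumed on any processor, but it never uses two processors at once. One time unit on type $i$ completes the fraction $1/p_{ij}$ of task $j$. Schedules are non-preemptive unless we say otherwise.

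\subsection{The linear programming relaxation}
We use the LP of~\cite{Kedad15,Amaris17}, which we call $(\mathrm P)$. If $p_{ij}=\infty$, then $y_{ij}$ is fixed to $0$ and its terms are left out of all sums.
\begin{align}
\min\ & C\notag\\
\text{s.t.}\ & \textstyle\sum_iy_{ij}=1,\quad x_j=\sum_ip_{ij}y_{ij},\quad y_{ij}\ge0 &&\forall i,j,\label{lp:assign}\\
& x_j\le C_j\le C &&\forall j,\label{lp:range}\\
& C_{j'}+x_j\le C_j &&\forall(j',j)\in E,\label{lp:prec}\\
& \textstyle\sum_jW_{ij}y_{ij}\le C &&\forall i.\label{lp:load}
\end{align}
From now on $y_{ij}$, $x_j$ and $C_j$ refer to a fixed optimal solution, whose value is $C^*$. The \emph{LP load} and the \emph{LP interval} of task $j$ are
\[
w_j=\sum_iW_{ij}y_{ij}>0,\qquad I_j=[C_j-x_j,\,C_j)\subseteq[0,C^*).
\]

\begin{lem}[Relaxation]\label{lem:relax}
\textup{(a)} Every preemptive or non-preemptive schedule has makespan at least $C^*$.
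\textup{(b)} If $(j',j)\in E$, then $I_{j'}$ lies to the left of $I_j$. Hence $\sum_{j\in P}x_j\le C^*$ for every path $P$.
\textup{(c)} $\sum_jw_j\le Q\,C^*$.
\end{lem}
\begin{proof}
(a) Given a schedule, take as $y_{ij}$ the fraction of $j$ processed on type $i$, as $C_j$ the completion time of $j$, and as $C$ the makespan. Then $x_j$ is the total time for which $j$ runs, which gives~\eqref{lp:range} and~\eqref{lp:prec}. The processors of type $i$ are busy for a total time of at most $m_iC$, which gives~\eqref{lp:load}. Part (b) restates~\eqref{lp:prec}, and (c) is the sum of the constraints~\eqref{lp:load}.
\end{proof}

\subsection{Two ways to build a schedule}
Suppose that every task $j$ has been assigned a type $i(j)$. Write $p_j=p_{i(j),j}$ and $p(X)=\sum_{j\in X}p_j$. \emph{List scheduling} starts a task whenever its predecessors are complete and a processor of its type is idle. The following bound is classical~\cite{Graham66,Jaffe80}.

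\begin{lem}[List scheduling]\label{lem:list}
The list schedule satisfies $\Cmax\le p(P)+\sum_jW_{i(j),j}$ for some path $P$.
\end{lem}
\begin{proof}
Build $P$ backwards from a task that finishes last, always passing to a predecessor that finishes last. Whenever no task of $P$ runs, the next task of $P$ is ready, so all processors of its type are busy. All processors of type $i$ are busy for a total time of at most $\sum_{j:i(j)=i}W_{ij}$.
\end{proof}

The next lemma allows us to treat a set of tasks as if they took no time, and to pay for them afterwards.

\begin{lem}[Insertion]\label{lem:insert}
Let $X\subseteq V$, and put $\bar p_j=0$ for $j\in X$ and $\bar p_j=p_j$ otherwise. Suppose that every task has a processor of its type and a time $s_j\ge0$ with $s_j+\bar p_j\le T$, such that
\begin{itemize}
\item[(i)] $s_{j'}+\bar p_{j'}\le s_j$ for every arc $(j',j)$;
\item[(ii)] any two tasks $j',j$ on the same processor satisfy $s_{j'}+\bar p_{j'}\le s_j$ or $s_j+\bar p_j\le s_{j'}$.
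\end{itemize}
Then a feasible schedule with $\Cmax\le T+p(X)$ can be computed in polynomial time.
\end{lem}
\begin{proof}
Order the tasks by $s_j$. Among tasks with equal $s_j$, put those of $X$ first, in topological order. Keep the processors, and start $j$ at $S_j=s_j+d_j$, where $d_j$ is the total length of the tasks of $X$ that come before $j$ in this order.

If $j'$ comes before $j$, then $d_j\ge d_{j'}+p_{j'}-\bar p_{j'}$. If in addition $s_{j'}+\bar p_{j'}\le s_j$, it follows that $S_{j'}+p_{j'}\le S_j$. By (i) and the tie-breaking rule, both premises hold for every arc $(j',j)$. Now let $j'$ come before $j$ on the same processor. If the second alternative of (ii) holds, then $s_j=s_{j'}$ and $j\in X$; hence $j'\in X$, and the first alternative holds as well. So the two tasks do not overlap. Finally, $S_j+p_j\le s_j+\bar p_j+p(X)\le T+p(X)$.
\end{proof}

\section{The Algorithms}\label{sec:alg}
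Both algorithms start from the optimal solution of $(\mathrm P)$. The first uses a common time factor $a\ge1$ and gives each task the type of smallest load among those with $p_{ij}\le a\,x_j$. Such a type exists because $x_j$ is an average of the $p_{ij}$. We denote the resulting load by
\[
V_j(a)=\min\{W_{ij}:p_{ij}\le a\,x_j\}.
\]

\begin{algorithm}[h]
\caption{\COM}
\begin{algorithmic}[1]
\FOR{$a=1$ and every finite value $a=p_{ij}/x_j>1$}
\STATE Assign each task $j$ to a type that attains $V_j(a)$, and run list scheduling.
\ENDFOR
\STATE Return the shortest of these schedules.
\end{algorithmic}
\end{algorithm}

The second algorithm has rational parameters $0<\gamma\le1$ and $0\le\delta\le1/2$. The endpoints of the LP intervals cut $[0,C^*)$ into $N\le2n+1$ half-open \emph{segments} $\sigma$, and every $I_j$ is a union of one or more segments. For a vector $u$ indexed by the segments we write $u(j)=\sum_{\sigma\subseteq I_j}u_\sigma$.

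\begin{algorithm}[h]
\caption{$\WIN(\gamma,\delta)$}
\begin{algorithmic}[1]
\STATE Compute the slack vector $u$ of Lemma~\ref{lem:slack}.
\STATE Lengthen every segment $\sigma$ by $u_\sigma/(1-\delta)$, keeping the order of the segments. This turns $[0,C^*)$ into $[0,T)$, and $I_j$ into a \emph{window} $\hat I_j$ of length $T_j=x_j+u(j)/(1-\delta)$.
\STATE Assign each task $j$ to a type $i(j)$ that maximizes $m_i\lfloor T_j/p_{ij}\rfloor$, and call the maximum $M_j$.
\STATE Let $r_j=\min\{n,\lfloor T_j/p_j\rfloor\}$. The \emph{slots} of $j$ are the first $r_j$ consecutive intervals of length $p_j$ in $\hat I_j$. Choose one slot $[s_j,s_j+p_j)$ for each task by Lemma~\ref{lem:excess}.
\STATE Let $X$ be the set of tasks $j$ such that $s_j$ lies in the chosen slots of at least $m_{i(j)}-1$ other tasks of type $i(j)$.
\STATE Reserve one processor of each type for $X$, distribute the other tasks over the remaining processors, and apply Lemma~\ref{lem:insert}.
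\end{algorithmic}
\end{algorithm}

Line~3 is speedup-aware rounding with the individual time factor $a_j=T_j/x_j$. A type with $p_{ij}>a_jx_j$ has score $0$ and is never chosen (Lemma~\ref{lem:copies}). Among the other types, the rule takes the one that could run the most copies of $j$ inside its window.

\section{Rounding a Single Task}\label{sec:single}
In this section we fix a task and omit the index $j$. We begin with a random common factor. The point of the first lemma is that the load of the most numerous type is not inflated.

\begin{lem}[Random time factor]\label{lem:random}
Let $z>1$ and $b=z/(z-1)$, and let $1/a$ be uniformly distributed on $[1/z,1]$. Then $\E[a]=b\ln z$ and
\[
\E[V(a)]\le W_1y_1+b\sum_{i\ge2}W_iy_i .
\]
\end{lem}
\begin{proof}
The density of $1/a$ is $b$. Hence $\E[a]=b\int_{1/z}^1dt/t=b\ln z$, and $\Pr[a<\theta]\le b(1-1/\theta)$ for $\theta\ge1$. Put $b_1=1$ and $b_i=b$ for $i\ge2$. It suffices to prove
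\begin{equation}\label{eq:tail}
\Pr[V(a)>v]\le\sum_{i:\,W_i>v}b_iy_i\qquad\text{for all }v\ge0,
\end{equation}
since the lemma then follows by integrating over $v$.

Let $S=\{i:W_i\le v\}$. If $S$ is empty, the right-hand side of~\eqref{eq:tail} is at least $1$. Otherwise let $\theta=\min_{i\in S}p_i/x$. Then $V(a)>v$ holds exactly when $a<\theta$, so we may assume $\theta>1$. We claim that $p_1\ge\theta x$. This is clear if $1\in S$; if $1\notin S$, then $p_1=m_1W_1>m_iW_i=p_i\ge\theta x$ for any $i\in S$. Therefore $x\ge\theta x\sum_{i\in S\cup\{1\}}y_i$, and
\[
\Pr[a<\theta]\le b\Big(1-\frac1\theta\Big)\le b\sum_{i\notin S\cup\{1\}}y_i ,
\]
which implies~\eqref{eq:tail}.
\end{proof}

\begin{lem}[Copies in a window]\label{lem:copies}
Let $T>x$ and $M=\max_im_i\lfloor T/p_i\rfloor$. Then
\[
M\,w\ge T-x .
\]
In particular $M\ge1$, and a maximizing type $i$ satisfies $p_i\le T$ and $W_i\le T/M$.
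\end{lem}
\begin{proof}
Every type with finite $p_i$, including those with $p_i>T$, satisfies
\[
M\,W_i\ge p_i\lfloor T/p_i\rfloor\ge T-p_i .
\]
Multiplying by $y_i$ and summing gives $Mw\ge T-x>0$. For a maximizing type we thus have $\lfloor T/p_i\rfloor\ge1$ and $MW_i=p_i\lfloor T/p_i\rfloor\le T$.
\end{proof}

\begin{rem}
For $T=a\,x$ the lemma gives $W_i\le T/M\le\frac a{a-1}w$. This is the usual tradeoff between time and cost~\cite{Skutella98}, so counting only whole copies loses nothing. We use it in another form: the share $1/M$ of its type that the task needs throughout its window is at most its LP load divided by its slack $T-x$.
\end{rem}

\section{A Bound for Every Platform}\label{sec:common}
The function $z-\ln z$ increases from $1$ to $\infty$ on $[1,\infty)$, so $z-\ln z=Q$ has a unique root $z_Q>1$.

\begin{thm}\label{thm:common}
For all numbers of processors, \COM\ runs in polynomial time and satisfies $\Cmax\le(1+z_Q)\,C^*$. Moreover, $1+z_2\approx4.146193$ and
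\[
1+z_Q\le Q+1+\ln(2Q)\le\tfrac32(Q+1).
\]
\end{thm}
\begin{proof}
The algorithm tries at most $Qn+1$ values of $a$. For each of them, Lemmas~\ref{lem:relax}(b) and~\ref{lem:list} show that the returned schedule satisfies
\begin{equation}\label{eq:common}
\Cmax\le a\,C^*+\sum_jV_j(a).
\end{equation}
For an arbitrary real $a\ge1$, let $a'$ be the largest tried value with $a'\le a$. Then $V_j(a')=V_j(a)$ for all $j$, so~\eqref{eq:common} holds for $a$ as well. Take expectations as in Lemma~\ref{lem:random} with $z=z_Q$. By~\eqref{lp:load},
\[
\frac{\Cmax}{C^*}\le b\ln z+1+b(Q-1)=1+\frac z{z-1}(\ln z+Q-1)=1+z .
\]
For the estimates, note that $\ln(2Q)=\ln4+\ln(Q/2)\le\ln4+Q/2-1\le(Q+1)/2\le Q$. Hence $z'=Q+\ln(2Q)$ is at most $2Q$, so $z'-\ln z'\ge Q$ and $z_Q\le z'$.
\end{proof}

\begin{rem}[Nearly balanced platforms]
Let $Q=2$. Since $V_j(1)\le x_j/k$ and $\sum_jx_j\le(m+k)C^*$, inequality~\eqref{eq:common} with $a=1$ shows that \COM\ also attains the bound $2+m/k$ known from~\cite{Eyraud20}. Put $r=k/m$. For $1/2\le r<1$ this bound is at most $3+2(1-r)$, which is smaller than~\eqref{eq:old}; for $r<1/2$ the value~\eqref{eq:old} exceeds $5$. So \COM\ improves on~\eqref{eq:old} whenever $m>k$.
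\end{rem}

\section{Choosing the Individual Time Factors}\label{sec:slack}
By Lemma~\ref{lem:copies}, a task with slack $u(j)$ needs a share of at most $w_j/u(j)$. We want these shares to sum to at most $1$ on every segment, using little slack in total. The maximizer of the concave function $\sum_jw_j\ln u(j)-\sum_\sigma u_\sigma$ over $u\ge0$ achieves this with total slack $\sum_jw_j$. This is a program of Eisenberg--Gale type~\cite{Eisenberg59}, whose solutions are called proportionally fair~\cite{Kelly97}. To stay within rational arithmetic, we replace logarithms by harmonic numbers and use local search, as Aziz et al.~\cite{Aziz18} do for proportional approval voting.

\begin{lem}[Slack]\label{lem:slack}
For $0<\gamma\le1$, one can compute in time polynomial in the input size and $1/\gamma$ a vector $u>0$ with
\[
\sum_\sigma u_\sigma\le(1+\gamma)^2\sum_jw_j\qquad\text{and}\qquad\sum_{j:\,\sigma\subseteq I_j}\frac{w_j}{u(j)}\le1\quad\text{for every segment }\sigma .
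\]
\end{lem}
\begin{proof}
Let $\bar w=\sum_jw_j$ and $\Delta=\gamma\bar w/N$. We maintain a vector $\nu$ of non-negative integers indexed by the segments, initially $0$, and apply the following moves as long as possible:
\begin{itemize}
\item increase $\nu_\sigma$ by $1$ if $\sum_{j:\sigma\subseteq I_j}w_j/(\nu(j)+1)>(1+\gamma)\Delta$;
\item decrease $\nu_\sigma$ by $1$ if $\nu_\sigma\ge1$ and $\sum_{j:\sigma\subseteq I_j}w_j/\nu(j)<\Delta$.
\end{itemize}

\emph{Termination.} Let $H(r)=\sum_{l=1}^r1/l$ and $Z=\sum_\sigma\nu_\sigma$, and consider
\[
\Phi=\sum_jw_jH(\nu(j))-\Delta Z .
\]
Initially $\Phi=0$. An increase raises $\Phi$ by more than $\gamma\Delta$, and a decrease also raises $\Phi$. Since $H(\nu(j))\le H(Z)\le2\sqrt Z$, we always have $\Phi\le2\bar w\sqrt Z-\Delta Z\le\bar w^2/\Delta$. Hence there are at most $\bar w^2/(\gamma\Delta^2)=N^2/\gamma^3$ increases, and there are no more decreases than increases.

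\emph{The bounds.} For the final $\nu$ put $u_\sigma=(1+\gamma)\Delta(\nu_\sigma+1)$. As no decrease is possible,
\[
\Delta Z\le\sum_{\sigma:\,\nu_\sigma\ge1}\nu_\sigma\sum_{j:\,\sigma\subseteq I_j}\frac{w_j}{\nu(j)}=\sum_{j:\,\nu(j)\ge1}w_j\le\bar w .
\]
Therefore $\sum_\sigma u_\sigma\le(1+\gamma)(\bar w+N\Delta)=(1+\gamma)^2\bar w$. Every $I_j$ contains a segment, so $u(j)\ge(1+\gamma)\Delta(\nu(j)+1)$. The second bound now follows because no increase is possible.
\end{proof}

\begin{lem}[Windows]\label{lem:windows}
After lines 1--3 of $\WIN(\gamma,\delta)$ the following hold.
\begin{itemize}
\item[(a)] $p_j\le T_j$ for every task, and $\hat I_{j'}$ lies to the left of $\hat I_j$ for every arc $(j',j)$.
\item[(b)] $T\le\big(1+Q(1+\gamma)^2/(1-\delta)\big)C^*$.
\item[(c)] $\sum_{j:\,t\in\hat I_j}1/M_j\le1-\delta$ for every $t\in[0,T)$.
\item[(d)] $\sum_jp_j/m_{i(j)}\le(1-\delta)T$.
\end{itemize}
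\end{lem}
\begin{proof}
Since $u>0$, we have $T_j>x_j$, so Lemma~\ref{lem:copies} applies. Part (a) follows from it and from Lemma~\ref{lem:relax}(b). Part (b) follows from Lemmas~\ref{lem:slack} and~\ref{lem:relax}(c). For (c), let $t$ lie in the lengthened segment $\sigma$. Then $t\in\hat I_j$ exactly when $\sigma\subseteq I_j$, and
\[
\frac1{M_j}\le\frac{w_j}{T_j-x_j}=(1-\delta)\frac{w_j}{u(j)} .
\]
Sum over these tasks and apply Lemma~\ref{lem:slack}. For (d), Lemma~\ref{lem:copies} gives $p_j/m_{i(j)}\le T_j/M_j$, and $\sum_jT_j/M_j$ is the integral of the left-hand side of (c) over $[0,T)$.
\end{proof}

With preemption, the windows already yield a schedule.

\begin{thm}[Preemptive schedules]\label{thm:pmtn}
For all numbers of processors and $0<\varepsilon\le1$, a preemptive schedule with $\Cmax\le(Q+1+\varepsilon)\,C^*$ can be computed in time polynomial in the input size and $1/\varepsilon$. In this schedule every task uses only one type.
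\end{thm}
\begin{proof}
Run lines 1--3 with $\delta=0$ and $\gamma=\varepsilon/(3Q)$, so that $T\le(Q+1+\varepsilon)C^*$. In every lengthened segment of its window, of length $\ell$ say, task $j$ receives $\ell\,p_j/T_j\le\ell$ units of time on type $i(j)$. This adds up to $p_j$. Since $p_j/T_j\le m_{i(j)}/M_j$, Lemma~\ref{lem:windows}(c) shows that the segment demands at most $m_i\ell$ units of type $i$. McNaughton's wrap-around rule~\cite{McNaughton59} schedules pieces of length at most $\ell$ and total length at most $m_i\ell$ preemptively on $m_i$ processors in time $\ell$. The arcs are respected by Lemma~\ref{lem:windows}(a).
\end{proof}

\section{A Bound That Tends to \texorpdfstring{$Q+1$}{Q+1}}\label{sec:main}
Without preemption, each task must be concentrated in one slot. We use randomized rounding~\cite{Raghavan87}. The number $k$ may be a constant while $n$ grows, so we cannot expect to avoid overload at all times. It is enough that the tasks which meet an overload have small total length.

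\begin{lem}[Choice of the slots]\label{lem:excess}
Let $0<\delta\le1/2$ and $\delta^2k\ge2$. The slots can be chosen in deterministic polynomial time such that the set $X$ of line~5 satisfies $p(X)\le e\,k\,e^{-\delta^2k/2}\,T$.
\end{lem}
\begin{proof}
First let every task choose one of its slots uniformly and independently. Fix a task $j$, put $i=i(j)$, and condition on $s_j=t$. Let $Y$ be the number of other tasks of type $i$ whose chosen slot contains $t$. It is a sum of independent indicators. The slots of a task $j'$ are disjoint subsets of $\hat I_{j'}$. So the indicator of $j'$ vanishes if $t\notin\hat I_{j'}$, and otherwise its mean is at most $1/r_{j'}\le m_i/M_{j'}+1/n$. By Lemma~\ref{lem:windows}(c),
\[
\E[Y]\le(1-\delta)m_i+1 .
\]
Let $\lambda=1/(1-\delta)\le2$, so that $(\lambda-1)(1-\delta)=\delta$. Independence gives $\E[\lambda^Y]\le e^{(\lambda-1)\E[Y]}$. By Markov's inequality and $\ln(1-\delta)+\delta\le-\delta^2/2$,
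\[
\Pr[Y\ge m_i-1]\le\lambda^{1-m_i}e^{\delta m_i+\lambda-1}\le\lambda\,e\,\big((1-\delta)e^\delta\big)^{m_i}\le\lambda\,e\,e^{-\delta^2m_i/2}.
\]
This bound does not depend on $t$, so it bounds $\Pr[j\in X]$. The function $\mu\,e^{-\delta^2\mu/2}$ decreases for $\mu\ge2/\delta^2$, and $m_i\ge k\ge2/\delta^2$. With Lemma~\ref{lem:windows}(d) we obtain
\[
\E[p(X)]\le\lambda\,e\,k\,e^{-\delta^2k/2}\sum_j\frac{p_j}{m_{i(j)}}\le e\,k\,e^{-\delta^2k/2}\,T .
\]

To derandomize, fix the slots one task at a time without increasing the conditional expectation of $p(X)$. Each task has at most $n$ slots. Given the slots fixed so far and a slot of $j$, the variable $Y$ is a sum of fewer than $n$ independent indicators with known rational means. Its distribution is obtained exactly by multiplying their generating polynomials. Hence every conditional expectation can be computed in polynomial time.
\end{proof}

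\begin{lem}[Repair]\label{lem:repair}
Line~6 produces a feasible schedule with $\Cmax\le T+p(X)$.
\end{lem}
\begin{proof}
Suppose that some time lies in the chosen slots of $m_i$ tasks of type $i$ outside $X$, and let $j$ be one of them that starts last. Then $s_j$ lies in the slots of the other $m_i-1$ tasks, so $j\in X$, a contradiction. Thus at most $m_i-1$ of these slots overlap at any time. Taking them in order of their start times, we can place them on $m_i-1$ processors without conflicts. The remaining processor receives the tasks of $X$ of type $i$. Condition (ii) of Lemma~\ref{lem:insert} now holds, and condition (i) holds by Lemma~\ref{lem:windows}(a), because every slot lies in its window.
\end{proof}

\begin{thm}[Main theorem]\label{thm:main}
There is a deterministic polynomial-time algorithm that, on every instance with $Q$ types and $k\ge2$, returns a non-preemptive schedule with
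\[
\Cmax\le(Q+1)\Big(1+4\sqrt{\frac{\ln k}k}\Big)C^*\le(Q+1)\Big(1+4\sqrt{\frac{\ln k}k}\Big)\OPT .
\]
\end{thm}
\begin{proof}
Let $\eta=\sqrt{(\ln k)/k}$. If $\eta\ge1/8$, then \COM\ suffices by Theorem~\ref{thm:common}. It also suffices if $k\ge n$, because then no task ever waits for a processor and $a=1$ gives $\Cmax\le C^*$.

So let $\eta<1/8$ and $k<n$. From $k>64\ln k$ and $k\ge2$ we get first $k>44$ and then $k>241$; in particular $\sqrt{\ln k}>2.3$. Run $\WIN(\gamma,\delta)$ with $\gamma=1/k^2$ and a rational $\delta\in[\sqrt3\,\eta,\,1.75\,\eta]$. This takes polynomial time because $1/\gamma<n^2$. We have $\delta<7/32$ and $\delta^2k\ge3\ln k\ge2$, so Lemma~\ref{lem:excess} applies. Furthermore,
\[
\frac1{1-\delta}\le1+\frac{32}{25}\delta\le1+2.24\,\eta,\qquad(1+\gamma)^2\le1+\frac3{k^2}\le1+0.01\,\eta,\qquad e\,k\,e^{-\delta^2k/2}\le\frac e{\sqrt k}\le1.19\,\eta .
\]
Lemmas~\ref{lem:windows}(b), \ref{lem:excess} and~\ref{lem:repair} give
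\[
\Cmax\le(Q+1)(1+2.24\,\eta)(1+0.01\,\eta)(1+1.19\,\eta)\,C^* .
\]
The product of the three factors is convex in $\eta\ge0$, equals $1$ at $\eta=0$, and is less than $3/2$ at $\eta=1/8$. Hence it is at most $1+4\eta$. Finally, $C^*\le\OPT$ by Lemma~\ref{lem:relax}(a).
\end{proof}

\section{Limits of the Relaxation}\label{sec:gap}
Theorems~\ref{thm:common} and~\ref{thm:main} compare the schedule with $C^*$. We show that the first is best possible for this comparison, and that the second is best possible up to the term that vanishes with $k$. Sets of tasks are placed \emph{in series} if every task of each set precedes every task of the next.

\begin{prop}[Integrality gaps]\label{prop:gap}
Let $Q\ge2$. \textup{(a)} For every $k$, the supremum of $\OPT/C^*$ is at least $Q+1$. \textup{(b)} For $k=1$, the supremum equals $1+z_Q$.
\end{prop}
\begin{proof}
(a) Take, for each type $i$, a set of $Km_i$ independent tasks of length $1/K$ dedicated to type $i$. Place these sets in series, followed by one task of length $1$ dedicated to type $1$. Then $\OPT=Q+1$ and $C^*\le1+Q/K+1/m_1$. Let $K$ and $m_1$ tend to infinity.

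(b) The upper bound is Theorem~\ref{thm:common}. For the lower bound let $m_2=\dots=m_Q=1$ and $z=z_Q$. For a large integer $R$ put $K=R^2$, $h=\lfloor(z-1)R\rfloor$ and $\theta_l=1+l/R$.

\emph{Blocks.} Fix a type $i\ge2$. The block $B_0$ is a task of length $1-1/K$ dedicated to type $1$, followed by a task of length $1/K$ dedicated to type $i$. For $1\le l\le h$, the block $B_l$ consists of $K$ copies of $B_{l-1}$ in series, with all times divided by $K$, and of one further task $F$ that is independent of them. The task $F$ takes time $\theta_l$ on type $1$, time $1/R$ on type $i$, and infinite time elsewhere.

\emph{The fractional solution.} Put the fraction $(\theta_l-1)/(\theta_l-1/R)$ of $F$ on type $i$ and the rest on type $1$. Its fractional processing time is then $1$. By induction, every path of $B_h$ has fractional length at most $1$, and the LP load of $B_h$ on type $i$ is
\[
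\frac1K+\sum_{l=1}^h\frac1R\cdot\frac{\theta_l-1}{\theta_l-1/R}\ \longrightarrow\ \int_1^z\Big(1-\frac1\theta\Big)d\theta=Q-1\qquad(R\to\infty).
\]

\emph{Schedules.} The \emph{span} of a set of tasks is the interval from its first start to its last completion. Let $D_l$ be the smallest possible length of the span of $B_l$, so $D_0=1$. If $F$ runs on type $1$, the span of $B_l$ has length at least $\theta_l$. Suppose that $F$ runs on the only processor of type $i$. The spans of the $K$ copies have disjoint interiors, and none lies inside the execution interval of $F$, because every copy needs that processor. Hence at most two of them overlap this interval, and
\[
D_l\ge\min\Big\{\theta_l,\ \frac1R+\Big(1-\frac2K\Big)D_{l-1}\Big\}.
\]
By induction $D_l\ge(1-2/K)^l\theta_l$, so $D_h\ge z-o(1)$.

\emph{The instance.} For each $i=2,\dots,Q$ take one block $B_h$, with all times divided by $Q-1$. Place these blocks in series, followed by $Km_1$ independent tasks of length $1/K$ dedicated to type $1$. Choose $m_1$ so large that the blocks put an LP load of at most $1/K$ on type $1$. Every fractional path length and every load is then at most $1+o(1)$, so $C^*\le1+o(1)$. On the other hand, $\OPT\ge D_h+1\ge z+1-o(1)$.
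\end{proof}

\section{Hardness of Approximation}\label{sec:hard}
We use the hypothesis of Bazzi and Norouzi-Fard~\cite{Bazzi15} in the form of~\cite[Hypothesis~1]{Fagnon20}. As usual, NP-hardness of a gap problem refers to a polynomial-time many-one reduction from satisfiability.

\begin{hyp}\label{hyp:bn}
For all $\varepsilon_1,\varepsilon_2>0$ and all integers $q,R>1$, the following two cases are NP-hard to distinguish for a graph with layers $V_1,\dots,V_q$ of equal size $n_0$, whose edges join consecutive layers.
\begin{itemize}
\item \textup{Yes:} every $V_l$ can be partitioned into classes $V_{l,0},\dots,V_{l,R-1}$ of size at least $(1-\varepsilon_1)n_0/R$ such that no edge joins $V_{l,r}$ and $V_{l+1,r'}$ with $r>r'$.
\item \textup{No:} for every $l<q$, any two sets of $\lfloor\varepsilon_2n_0\rfloor$ vertices in $V_l$ and in $V_{l+1}$ are joined by an edge.
\end{itemize}
\end{hyp}

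\subsection{The pipeline and the bound \texorpdfstring{$Q+1$}{Q+1}}\label{sec:pipe}
The following construction adapts the reduction of~\cite{Fagnon20} to $Q$ types and a prescribed $k$. Fix $Q$, $k$ and a large integer $R$; constants in the $O$-notation depend only on $Q$. Apply Hypothesis~\ref{hyp:bn} with $q=(Q+1)R$, $\varepsilon_1=1/R^2$ and $\varepsilon_2=1/R$. We may assume $n_0\ge R$, since graphs of bounded size can be decided directly. Let $s=\lfloor(1+1/R)n_0/R\rfloor\ge1$. Then $n_0/s\ge R-1$, and in the Yes case every class has at most $s$ vertices.

Divide the layers into $R$ \emph{rounds} of $Q+1$ consecutive layers. Replace every vertex by a \emph{group} of tasks. For every edge, let all tasks of the group in the earlier layer precede all tasks of the group in the later layer. The groups depend on a number $\beta>0$ for which $1/(s\beta)$ is an integer.
\begin{itemize}
\item The last layer of a round is a \emph{delay layer}. Its groups are specified below. Let $n_D$ be the total number of tasks in all delay layers.
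\item For $i\le Q$, the $i$-th layer of a round is a \emph{load layer}. Each of its groups consists of $m_i'/(s\beta)$ independent tasks of length $\beta$ dedicated to type $i$. Here $m_1'=Rk\,n_D$ and $m_i'=k$ for $i\ge2$.
\end{itemize}
The platform has $m_1=m_1'+n_D$ and $m_2=\dots=m_Q=k$.

In the Yes case we use the following \emph{pipeline}. Class $r$ of the $i$-th layer of round $\rho\in\{0,\dots,R-1\}$ starts at time
\[
\rho(R+Q+1)+(i-1)+r .
\]
A class of a load layer has at most $m_i'/\beta$ tasks. It runs within one time unit on $m_i'$ processors, with all tasks starting at multiples of $\beta$. Different load classes of the same type use different time units. Each task of a delay layer has a private processor of type $1$ at its disposal. Since edges lead from class $r$ to classes $r'\ge r$, all arcs between groups are respected, provided that every delay group finishes within $R+1$ time units. The pipeline then ends by time $R^2+O(R)$.

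\begin{lem}[Separation of the layers]\label{lem:no}
In the No case, every preemptive or non-preemptive schedule contains time intervals $L_1,\dots,L_q$ with disjoint interiors such that at least $(1-2/R)n_0$ groups of layer $l$ are executed entirely within $L_l$. For every load layer, $|L_l|\ge R-O(1)$.
\end{lem}
\begin{proof}
Let $d=\lfloor n_0/R\rfloor\ge1$. Among the groups of layer $l$, let $\alpha_l$ be the $d$-th smallest start time and $\omega_l$ the $d$-th largest completion time. All but at most $2(d-1)$ groups lie within $L_l=[\alpha_l,\omega_l]$; in particular $\alpha_l<\omega_l$. An edge joins one of the $d$ groups of layer $l$ that finish last to one of the $d$ groups of layer $l+1$ that start first. Hence $\omega_l\le\alpha_{l+1}$. A load group of type $i$ has total length $m_i'/s$, so for a load layer
\[
|L_l|\ge\Big(1-\frac2R\Big)\frac{n_0}s\cdot\frac{m_i'}{m_i}\ge\Big(1-\frac2R\Big)(R-1)\frac R{R+1}=R-O(1).\qedhere
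\]
\end{proof}

\begin{thm}\label{thm:hard}
Assume Hypothesis~\ref{hyp:bn}. For all fixed $Q\ge2$, $k\ge1$ and $\varepsilon>0$, it is NP-hard to approximate the makespan within $Q+1-\varepsilon$, both with and without preemption.
\end{thm}
\begin{proof}
Let $\beta=1/s$, and let every delay group be a single task of length $R$ dedicated to type $1$. In the Yes case the pipeline is a non-preemptive schedule of length $R^2+O(R)$. In the No case each of the $(Q+1)R$ intervals of Lemma~\ref{lem:no} has length at least $R-O(1)$. The quotient of the two bounds tends to $Q+1$ as $R$ grows.
\end{proof}

\begin{coro}\label{coro:threshold}
Assume Hypothesis~\ref{hyp:bn} and $\mathrm P\ne\mathrm{NP}$, and fix $Q\ge2$. With preemption, the infimum of the ratios achievable in polynomial time is $Q+1$ for every $k$. Without preemption, it tends to $Q+1$ as $k\to\infty$.
\end{coro}
\begin{proof}
Combine Theorems~\ref{thm:pmtn}, \ref{thm:main} and~\ref{thm:hard}.
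\end{proof}

\subsection{A single GPU}
For $k=1$ we place a hard assignment problem inside the delay groups. We need the following case of a theorem of Svensson~\cite[Theorem~1.1]{Svensson13}, obtained by setting its path parameter to $11$. A proof of the Unique Games Conjecture has recently been announced~\cite{UGT}; we keep it as an explicit assumption.

\begin{fact}\label{fact:dvd}
Assume the Unique Games Conjecture. For every $\xi>0$, the following two cases are NP-hard to distinguish for a DAG $H=(U,A)$.
\begin{itemize}
\item \textup{Yes:} there is a set $U'\subseteq U$ with $|U'|\le(1/11+\xi)|U|$ such that $H-U'$ has no path with $11$ vertices.
\item \textup{No:} every induced subgraph with at least $\xi|U|$ vertices has a path with at least $|U|^{1-\xi}$ vertices.
\end{itemize}
\end{fact}

The waiting tasks in the next proof follow the reduction from this problem to time--cost tradeoffs in~\cite{Svensson13}, and a bounded number of copies of $H$ is also used in~\cite{Daboul23}. We add a chain of tasks that stalls whenever the GPU is occupied.

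\begin{thm}\label{thm:onegpu}
Assume Hypothesis~\ref{hyp:bn} and the Unique Games Conjecture. For $Q=2$, $k=1$ and every $\varepsilon>0$, it is NP-hard to approximate the non-preemptive makespan within $671/222-\varepsilon$, where $671/222>3.02$.
\end{thm}
\begin{proof}
Apply the reductions of Hypothesis~\ref{hyp:bn} and of Fact~\ref{fact:dvd}, with $\xi=2^{-R}/R$, to the same formula. Either both outputs are in the Yes case or both are in the No case. As before we may assume $|U|^{1-\xi}\ge R$. We use the construction of Section~\ref{sec:pipe} with
\[
g=\frac1{10\,n_0|U|},\qquad\beta=\frac g{Rs},\qquad\tau=\frac\beta{n_0R}.
\]
Then $1/(s\beta)=R/g$ is an integer. A delay group consists of the following tasks.
\begin{itemize}
\item \emph{Flexible tasks.} For $v\in U$ and $t\in\{1,\dots,R\}$ there is a task $(v,t)$ with CPU time $11/10$ and GPU time $g$.
\item \emph{Waiting tasks}, dedicated to the CPUs. Each $(v,t)$ has a predecessor of length $t-1$ and a successor of length $R-t$. For every arc $(v,v')\in A$ and all $t<t'$, there is a task of length $t'-t-1$ that follows $(v,t)$ and precedes $(v',t')$. Waiting tasks of length $0$ are omitted; those of the last kind are replaced by a direct arc.
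\item \emph{A chain}, independent of the tasks above. It consists of $R/\beta$ tasks of length $\beta$ dedicated to the CPUs, each followed by a \emph{probe} of length $\tau$ dedicated to the GPU.
\end{itemize}
For fixed $R$ the instance has polynomial size.

\emph{The Yes case.} Put $(v,t)$ on the GPU if $v\in U'$ and on a CPU otherwise. Let $X$ consist of the probes and the flexible tasks on the GPU. We schedule a delay group in $[0,R+1]$, treating the tasks of $X$ as having length $0$.

Let $d(v)=0$ for $v\in U'$. For $v\notin U'$ let $d(v)\in\{1,\dots,10\}$ be the largest number of vertices on a path of $H-U'$ that ends in $v$. Start $(v,t)$ at time $t$ if $v\in U'$, and at time $t-1+(d(v)-1)/10$ otherwise. In both cases it starts no earlier than $t-1$ and ends at $t+d(v)/10\le t+1$. So its predecessor of length $t-1$ and its successor of length $R-t$ fit into $[0,R+1]$. The waiting task between $(v,t)$ and $(v',t')$ can end at time $t'-1+d(v)/10$. This is not later than the start of $(v',t')$: if $v'\in U'$ we use $d(v)\le10$, and otherwise $d(v')\ge d(v)+1$. The chain runs in $[0,R]$.

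Use this schedule for every delay group in the pipeline. All tasks of $X$ then start at multiples of $\beta$, so none starts in the interior of a load task on the GPU. Hence Lemma~\ref{lem:insert} applies. There are $Rn_0$ delay groups, so
\[
p(X)=Rn_0\Big(R\,|U'|\,g+\frac R\beta\,\tau\Big)\le\frac{R^2}{10}\Big(\frac1{11}+\xi\Big)+R .
\]
Therefore $\OPT\le\frac{111}{110}R^2+O(R)$.

\emph{The No case.} Fix a schedule and a delay layer, and let $L$ be its interval from Lemma~\ref{lem:no}. Consider the groups of this layer that lie within $L$. Let $f$ be the largest fraction of its flexible tasks that one of these groups runs on CPUs. We bound $|L|$ in two ways.

First take a group that attains $f$, and let $Z(v)$ be the set of all $t$ for which $(v,t)$ runs on a CPU. The average of $|Z(v)|$ is $fR$, and $|Z(v)|\le R$. Hence at least $|U|/R$ vertices have $|Z(v)|\ge fR-1$. At least $2^{-R}|U|/R=\xi|U|$ of them share the same set $Z(v)=\{t_1<\dots<t_c\}$, where $fR-1\le c\le R$. If $c\ge1$, Fact~\ref{fact:dvd} gives a path $v_1,\dots,v_c$ among these vertices. The tasks $(v_1,t_1),\dots,(v_c,t_c)$ and the waiting tasks before, between and after them form a path in the group. Its waiting tasks have total length $R-c$, so the path has length $R+c/10$. If $c=0$, the chain has at least this length. Thus
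\begin{equation}\label{eq:no1}
|L|\ge R+\frac{fR}{10}-O(1).
\end{equation}

Second, the flexible tasks of these groups occupy the GPU within $L$ for a total time
\[
\Gamma\ge\Big(1-\frac2R\Big)n_0\cdot(1-f)R\,|U|\,g=\frac{(1-f)R}{10}-O(1).
\]
Fix the chain of one of the groups. While a flexible task runs on the GPU, no probe can run. So at most one CPU task of the chain overlaps that flexible task, and the overlap has length at most $\beta\le g/R$. The CPU tasks of the chain have total length $R$, and therefore
\begin{equation}\label{eq:no2}
|L|\ge R+\Big(1-\frac1R\Big)\Gamma\ge R+\frac{(1-f)R}{10}-O(1).
\end{equation}

The average of~\eqref{eq:no1} and~\eqref{eq:no2} is $|L|\ge\frac{21}{20}R-O(1)$. Each of the $R$ rounds also has two load layers, so Lemma~\ref{lem:no} gives $\OPT\ge\frac{61}{20}R^2-O(R)$. As $R$ grows, the quotient of the bounds for the two cases tends to $\frac{61}{20}\cdot\frac{110}{111}=\frac{671}{222}$.
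\end{proof}

\section{Concluding Remarks}\label{sec:concl}
We carried speedup-aware rounding over from malleable tasks to hybrid platforms and gave every task its own time factor. With factors from a proportionally fair distribution of slack, the choice of processor types costs nothing in the limit: the ratio tends to $3$ for CPUs and GPUs and to $Q+1$ for $Q$ types, and it is $Q+1+\varepsilon$ on every platform if preemption is allowed. These values are optimal under Hypothesis~\ref{hyp:bn}. A common time factor gives $1+z_Q$ on every platform without preemption, which is the integrality gap of the LP.

The non-preemptive problem with few GPUs is not fully resolved. For $k=1$ its threshold lies between $3.02$ and $4.1462$ under the assumptions of Theorem~\ref{thm:onegpu}, and by Proposition~\ref{prop:gap} a better algorithm needs a stronger lower bound than $(\mathrm P)$. We have not optimized the constants of Theorem~\ref{thm:main}, which improves on Theorem~\ref{thm:common} only when $k$ is at least several hundred. The true rate of convergence to $3$ remains open.

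\begin{thebibliography}{99}
\small
\bibitem{Amaris17} M.~Amaris, G.~Lucarelli, C.~Mommessin and D.~Trystram, ``Generic algorithms for scheduling applications on heterogeneous multi-core platforms,'' arXiv:1711.06433; preliminary version in Euro-Par 2017.
\bibitem{Aziz18} H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez and P.~Skowron, ``On the complexity of extended and proportional justified representation,'' in \emph{Proc.\ AAAI}, 2018.
\bibitem{Bazzi15} A.~Bazzi and A.~Norouzi-Fard, ``Towards tight lower bounds for scheduling problems,'' in \emph{Proc.\ ESA}, 2015.
\bibitem{Survey} O.~Beaumont et al., ``Scheduling on two types of resources: a survey,'' \emph{ACM Comput.\ Surv.}, vol.~53, 2020; arXiv:1909.11365.
\bibitem{Chen26} C.-Y.~Chen, ``Speedup-aware rounding for scheduling malleable tasks with precedence constraints,'' arXiv:2611.15111, 2026.
\bibitem{Chudak99} F.~A.~Chudak and D.~B.~Shmoys, ``Approximation algorithms for precedence-constrained scheduling problems on parallel machines that run at different speeds,'' \emph{J.~Algorithms}, vol.~30, 1999.
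\bibitem{Daboul23} S.~Daboul, S.~Held and J.~Vygen, ``Approximating the discrete time-cost tradeoff problem with bounded depth,'' \emph{Math.\ Program.}, vol.~197, 2023.
\bibitem{Eisenberg59} E.~Eisenberg and D.~Gale, ``Consensus of subjective probabilities: the pari-mutuel method,'' \emph{Ann.\ Math.\ Statist.}, vol.~30, 1959.
\bibitem{Eyraud20} L.~Eyraud-Dubois and S.~Kumar, ``Analysis of a list scheduling algorithm for task graphs on two types of resources,'' in \emph{Proc.\ IPDPS}, 2020.
\bibitem{Fagnon20} V.~Fagnon, I.~Kacem, G.~Lucarelli and B.~Simon, ``Scheduling on hybrid platforms: improved approximability window,'' in \emph{Proc.\ LATIN}, 2020; arXiv:1912.03088.
\bibitem{Graham66} R.~L.~Graham, ``Bounds for certain multiprocessing anomalies,'' \emph{Bell Syst.\ Tech.~J.}, vol.~45, 1966.
\bibitem{Jaffe80} J.~M.~Jaffe, ``Bounds on the scheduling of typed task systems,'' \emph{SIAM J.~Comput.}, vol.~9, 1980.
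\bibitem{Jansen26} K.~Jansen and F.~Ohnesorge, ``Below three: a 2.8027-approximation for moldable precedence scheduling,'' arXiv:2611.25953, 2026.
\bibitem{Kedad15} S.~Kedad-Sidhoum, F.~Monna and D.~Trystram, ``Scheduling tasks with precedence constraints on hybrid multi-core machines,'' in \emph{Proc.\ IPDPS Workshops}, 2015.
\bibitem{Kelly97} F.~Kelly, ``Charging and rate control for elastic traffic,'' \emph{Eur.\ Trans.\ Telecommun.}, vol.~8, 1997.
\bibitem{McNaughton59} R.~McNaughton, ``Scheduling with deadlines and loss functions,'' \emph{Management Sci.}, vol.~6, 1959.
\bibitem{UGT} OpenAI, ``The Unique Games Theorem,'' preprint, github.com/openai/math, September 2026.
\bibitem{Raghavan87} P.~Raghavan and C.~D.~Thompson, ``Randomized rounding: a technique for provably good algorithms and algorithmic proofs,'' \emph{Combinatorica}, vol.~7, 1987.
\bibitem{Skutella98} M.~Skutella, ``Approximation algorithms for the discrete time-cost tradeoff problem,'' \emph{Math.\ Oper.\ Res.}, vol.~23, 1998.
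\bibitem{Svensson13} O.~Svensson, ``Hardness of vertex deletion and project scheduling,'' \emph{Theory Comput.}, vol.~9, 2013; theorem numbering as in arXiv:1206.3408.
\end{thebibliography}

\end{document}
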